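\documentclass[onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title{On the Length of Maximally Recoverable Codes and Sector-Disk Codes over a Given Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximally recoverable (MR) codes and sector-disk (SD) codes are studied over a prescribed finite field $\F_q$. We prove that an MR code of dimension $k$ and locality $r\ge2$ satisfies $k/r\le q_0q^{\eps}$ once it has polylogarithmically many global parities, where $q_0$ is the size of the largest proper subfield of $\F_q$. Hence, over prime fields, and over $\F_{2^e}$ with $e$ prime, such codes need a field of super-polynomial size, even with locality two and one local parity. Linearized Reed-Solomon codes attain the bound whenever that subfield has index at least $r$. This determines, for every field, the exponent of the maximal length of MR codes with locality two. For SD codes in the same regime we prove $k/r\le q^{2/3+\eps}$, which rules out fields of linear size.
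\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{ost} failures in a large storage system affect only a few symbols. The symbols are therefore arranged in small repair sets, each protected by its own parities, and $h$ global parities are added for the rare larger failures. Two families of codes make full use of this redundancy. Maximally recoverable (MR) codes, also called partial MDS codes, correct every erasure pattern that the layout permits \cite{BHH,GHJY}. Sector-disk (SD) codes correct the patterns formed by whole disks and $h$ further sectors \cite{PB}. The difficulty with both is the size of the field. Cai and Schwartz \cite{CS} obtained long codes by relaxing the SD requirement, and left open the problem of finding SD and MR codes for all parameters.

For $h\le2$, fields of linear size suffice \cite{BHH,BPSY,GGY}. For large $h$ and small locality $r$, the best construction is that of Mart\'inez-Pe\~nas and Kschischang \cite{MK}, which is based on linearized Reed-Solomon codes; see also \cite{CMST,GG}. For fixed repair sets it has length $\Theta(q^{1/r})$. It needs $\F_q$ to be an extension of degree at least $r$ of a subfield with more elements than there are repair sets. In the other direction, Gopi, Guruswami, and Yekhanin \cite{GGY} proved a super-linear lower bound on the field size of MR codes when the repair sets grow. For repair sets of fixed size their bound is linear in the length. The survey \cite{BG} describes the published state of the problem.

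In this paper we show that the subfield is necessary. If $h$ is at least polylogarithmic in $q$, then the length of an MR code is governed by the largest proper subfield of $\F_q$. In particular, no construction of polynomial field size exists over prime fields. This is in sharp contrast with MDS codes, whose length is about $q$ over every field. Part of the argument applies to SD codes, and shows that they cannot have linear field size. Table~\ref{tab} compares these results with earlier ones.

The idea is as follows. A code with many global parities has exponentially many minors. We show that the columns of a typical minor lie in a small set, which can be described cheaply. Counting the minors in two ways then forces many columns into subspaces of bounded dimension. These columns have a large approximate symmetry group, and the sum-product phenomenon turns that group into a subfield.

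Several ingredients are adapted from other settings. Confining arcs to small sets is the theme of the container method, which was applied to plane arcs in \cite{RW}. The conditioning in Lemma~\ref{lem:contract} is a standard entropy argument, as in \cite{RT}. The walk in Lemma~\ref{lem:container} is modeled on lower bounds for two-query locally decodable codes \cite{GKST}. Lemma~\ref{lem:cells} is a variant of the Balog-Szemer\'edi-Gowers theorem for group actions \cite{M}.

The paper is organized as follows. Section~\ref{sec:pre} states the results and the tools we quote. Section~\ref{sec:ens} translates codes into distributions on collinear triples. Section~\ref{sec:count} gives the counting bound and treats SD codes. Section~\ref{sec:MR} treats MR codes, and Section~\ref{sec:conc} lists what remains open. Two technical proofs are in the appendices.

\begin{table}
\caption{Length of MR and SD codes with $g$ repair sets of fixed size}\label{tab}
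\centering
\begin{tabular}{|c|c|c|c|}
\hline
Type & Global parities & Result & Ref.\\
\hline\hline
MR, SD & $h\le2$ & $g=\Omega(q)$ is achievable & \cite{BHH,BPSY,GGY}\\
MR, SD & any & $g=q_0-1$ is achievable if $[\F_q:\F_{q_0}]\ge r$ & \cite{MK}\\
MR & constant $h\ge2$ & $g=O(q)$ & \cite{GGY}\\
MR & $h\ge(\log q)^A$ & $\lfloor k/r\rfloor\le q_0q^{\eps}$ & Theorem~\ref{thm:MR}\\
SD & $h\ge(\log q)^A$ & $\lfloor k/r\rfloor\le q^{2/3+\eps}$ & Theorem~\ref{thm:SD}\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:pre}

We use the following notation.
\begin{itemize}
\item $\F=\F_q$, and $q_0$ is the size of the largest proper subfield of $\F$. If $q$ is prime we set $q_0=1$.
\item A \emph{point} and a \emph{line} of a vector space are subspaces of dimension one and two.
\item A list of points in a space of dimension $d$ is an \emph{arc} if any $d$ of them are independent.
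\item The \emph{class} of a linear map is the set of its nonzero scalar multiples.
\end{itemize}

\subsection{MR Codes and SD Codes}

\begin{definition}
Let $r,\delta\ge2$, and arrange the coordinates in a $g\times(r+\delta-1)$ array. Let $\mathcal C$ be a subcode of codimension $h$ of a direct sum of $[r+\delta-1,r,\delta]_q$ MDS codes, one for each row. Its dimension is $k=gr-h$. The code is \emph{MR} if it corrects any $\delta-1$ erasures in each row together with any $h$ further erasures. It is \emph{SD} if it corrects any $\delta-1$ erased columns together with any $h$ further erasures.
\end{definition}

Our main results are the following. The constant $A$ does not depend on $r$ or $\delta$.

\begin{theorem}\label{thm:MR}
For every $\eps>0$ there is a constant $A$ such that every MR code over $\F_q$ with $q\ge A$ and $h\ge(\log q)^A$ satisfies
\[\lfloor k/r\rfloor\le q_0\,q^{\eps}.\]
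\end{theorem}

\begin{theorem}\label{thm:SD}
For every $\eps>0$ there is a constant $A$ such that every SD code over $\F_q$ with $q\ge A$ and $h\ge(\log q)^A$ satisfies $\lfloor k/r\rfloor\le q^{2/3+\eps}$.
\end{theorem}

If $[\F_q:\F_{q_0}]\ge r$ and $q_0\ge r+\delta$, then MR codes with $g=q_0-1$ exist for every $h$ \cite{MK}. For fixed $\delta$, Theorem~\ref{thm:MR} is therefore tight up to the factor $q^\eps$ over all such fields, and over every field when $r=2$.

\begin{corollary}
Fix $r,\delta\ge2$. Consider MR codes of length $n\to\infty$, with rate bounded away from zero and $h=(\log n)^{\omega(1)}$. If $q$ is a prime, or $q=2^e$ with $e$ prime, then $q=n^{\omega(1)}$.
\end{corollary}
\begin{IEEEproof}
Lemma~\ref{lem:reduce} with $d=2$ gives $\lfloor k/r\rfloor\le q+1$, so $q\to\infty$. If $q\le n^C$ infinitely often, then Theorem~\ref{thm:MR} with $\eps=1/(2C)$ gives $n=O(\sqrt n)$.
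\end{IEEEproof}

\subsection{Approximate Groups}

A finite symmetric subset $G\ni1$ of a group is a \emph{$K$-approximate group} if $G^2$ is covered by $K$ left translates of $G$. Then $G^c$ is covered by $K^{c-1}$ such translates. Homomorphic images of $G$ are $K$-approximate, and $G^2\cap H$ is $K^3$-approximate for every subgroup $H$ \cite{To}. Below, $K\ge2$.

\begin{lemma}[{\cite[Section 5]{T}}]\label{lem:BSG}
Let $\Lambda$ be a finite symmetric subset of a group in which $ab=a'b'$ has at least $|\Lambda|^3/K$ solutions. Then there are a $K^{O(1)}$-approximate group $G$ and an element $x$ with $|G|\le K^{O(1)}|\Lambda|$ and $|\Lambda\cap xG|\ge K^{-O(1)}|\Lambda|$.
\end{lemma}

The next lemma follows by applying \cite[Theorem 1.2]{EMPS} to the preimage of $G$ in $\mathrm{GL}_2(\F)$. That theorem extends Helfgott's growth theorem \cite{H}.

\begin{lemma}[\cite{EMPS}]\label{lem:EMPS}
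Let $G\subseteq\PGL_2(\F)$ be a $K$-approximate group. There are subgroups $H\trianglelefteq\Gamma\trianglelefteq\langle G\rangle$ such that $G$ is covered by $K^{O(1)}$ cosets of $\Gamma$, the quotient $\Gamma/H$ is nilpotent, and $H\subseteq G^{O(1)}$.
\end{lemma}

\begin{lemma}[Dickson \cite{D}]\label{lem:dickson}
A subgroup of $\PGL_2(\F)$ has order at most $60$, or has a cyclic subgroup of index at most two and order prime to $q$, or fixes a point of the projective line over $\F$, or is conjugate over $\overline\F$ to $\PSL_2(\F')$ or $\PGL_2(\F')$ for a subfield $\F'\subseteq\F$.
\end{lemma}

\subsection{Asymptotic Conventions}

Both theorems are proved by contradiction. We assume a sequence of counterexamples for some $\eps_*\in(0,1/3)$, with $q\to\infty$ and $h=(\log q)^{\omega(1)}$. Put $N=\lceil q_0q^{\eps_*}\rceil$ in the MR case and $N=\lceil q^{2/3+\eps_*}\rceil$ in the SD case, so that $\lfloor k/r\rfloor\ge N$.

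All objects are sequences, and limits are taken along a fixed nonprincipal ultrafilter. Write $\|S\|=\lim\log_N|S|$, and let \emph{few} mean $N^{o(1)}$. Set
\[m=\lim\log_Nq,\qquad\theta_0=\lim\log_Nq_0 .\]
Then $1<m<\infty$. We have $\theta_0<1$ in the MR case and $m<3/2$ in the SD case.

We write $x\ll y$ for $x\le y^{o(1)}$. A \emph{scale} is an integer $d$ with $\log N\ll d\ll N$. In a space of dimension $d$, a subspace is \emph{small} if its dimension is $\ll d$, and a probability is \emph{negligible} if it is $d^{-\omega(1)}$.

We use two standard principles. First, $o(1)$ estimates are uniform, since the worst instance may be chosen in each term of the sequence. Second, suppose a lemma has errors $o(1)$ in the exponents of its hypotheses and conclusion. Then for each $\eta>0$ there is an $\eps>0$ such that errors $\eps$ in the hypotheses give error at most $\eta$ in the conclusion. Otherwise a diagonal sequence would violate the lemma.

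\section{Ensembles of Frames}\label{sec:ens}

\subsection{From Codes to Frames}

\begin{definition}
A \emph{frame} is an ordered triple $\phi=(\phi^1,\phi^2,\phi^3)$ of distinct points on a line $L(\phi)$. The point $\phi^e$ has \emph{type} $e$. A list of frames in a space of dimension $d$ is an \emph{MR system} if the lines of any $b$ frames, together with one point from each of $a$ other frames, span dimension $a+2b$ whenever $a+2b\le d$. It is an \emph{SD system} if this holds whenever the chosen points do not include both type $2$ and type $3$.
\end{definition}

All types are \emph{admissible} for MR systems, and only type $1$ is admissible for SD systems. In both cases the points of any one type form an arc. If we take the quotient by points of one admissible type and discard their frames, we get a system of the same kind.

\begin{lemma}\label{lem:reduce}
For $2\le d\le h$, an MR (respectively, SD) code yields an MR (respectively, SD) system of $\lfloor k/r\rfloor$ frames in dimension $d$.
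\end{lemma}
\begin{IEEEproof}
Puncture $\delta-2$ columns, and rescale the coordinates so that each row sums to zero. Let $u_{i,0},\dots,u_{i,r}\in\F^h$ be the columns of the global parity checks that belong to row $i$. For nonempty $S\subseteq\{0,\dots,r\}$, let $U_i(S)$ be the span of the vectors $u_{i,j}-u_{i,j'}$ with $j,j'\in S$. Recoverability says that $\sum_iU_i(S_i)$ has dimension $\sum_i(|S_i|-1)$ whenever this number is at most $h$. In the SD case the sets $S_i$ must have a common element.

Take the quotient by such a sum of dimension $h-d$, using $\lceil(h-d)/r\rceil$ rows and sets $S_i\supseteq\{0,1\}$. Each of the remaining $\lfloor(k+d)/r\rfloor$ rows gives the frame $(u_{i,0}-u_{i,1},\,u_{i,0}-u_{i,2},\,u_{i,1}-u_{i,2})$.
\end{IEEEproof}

\subsection{Ensembles and Their Contractions}

\begin{definition}
Let $\dim V=d$ be a scale. A distribution $\mu$ on frames in $V$ is an \emph{ensemble} if, for some $M=d^{\omega(1)}$, there is an exchangeable random system of length $N^{1-o(1)}$ whose first $M$ frames have law within total variation $1/M$ of $\mu^{\otimes M}$. We write $\mu_e$ for the law of $\phi^e$.
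\end{definition}

Negligible mass on degenerate triples is allowed and will be ignored. By Lemma~\ref{lem:reduce}, an ensemble exists: take the uniform distribution on a system of $N$ frames, in a dimension $d\le h$ that is a scale. We record two consequences of the definition.

\begin{itemize}
\item[(E1)] A hyperplane has negligible $\mu_e$-measure, and a small subspace meets $L(\phi)$ with negligible probability. Indeed, in a system a hyperplane contains fewer than $d$ points of each type, and a small subspace $V_0$ meets at most $\dim V_0$ lines.
\item[(E2)] If $\mu'\le C\mu$ for a constant $C$, then $\mu'$ is an ensemble. To see this, keep each frame of the system with probability $\mu'(\phi)/(C\mu(\phi))$. Up to negligible error, the frames kept among the first $M$ are at least $M/(2C)$ independent samples of $\mu'$. By exchangeability, a fraction at least $1/(4C)$ of all frames is kept, except with negligible probability.
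\end{itemize}

Let $P$ be a set of points with $\mu_e(P)=\Omega(1)$, and let $\pi$ be $\mu_e$ conditioned on $P$. For a constant $c$, rejection sampling extracts $d^c$ samples of $\pi$ from $d^{c+1}$ frames. So $d^c$ samples of $\pi$ form an arc, except with negligible probability. This has the following consequence, proved in Appendix~\ref{app:arc}.

\begin{lemma}\label{lem:arc}
Let $H$ be the span of $d-1$ independent samples of $\pi$. With probability $1-o(1)$,
\[\frac1{qd}\le\pi(H)\le2d\max_x\pi(x).\]
\end{lemma}

Define the \emph{exponent} $\alpha_e(\mu)$ as the infimum of the numbers $a$ for which the points with $\mu_e(x)<N^{-a}$ have total mass $o(1)$. Applying Lemma~\ref{lem:arc} to these light points gives $\alpha_e(\mu)\le m$. Since the points of a system are distinct, $\alpha_e(\mu)\ge1$.

Now let $e$ be admissible and let $D\ll d_1\ll d$ be scales. Let $T$ consist of $d-D$ independent samples of $\pi$, and let $\Phi:V\to\F^D$ be a surjection whose kernel is the span of $T$.

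\begin{lemma}\label{lem:contract}
There is a random variable $\zeta$, taking $\exp(d_1^{o(1)})$ values, with the following property. Let $\phi\sim\mu$ be independent of $(\Phi,\zeta)$, and let $\nu_\zeta$ be the law of $\Phi\phi$ given $\zeta$. Then $\nu_\zeta$ is an ensemble with probability $1-o(1)$.
\end{lemma}
\begin{IEEEproof}
Choose a scale $M$ with $D\ll M\ll d_1$. Let $\psi_i=\Phi\phi_i$, where the $\phi_i$ are independent samples of $\mu$. The conditional entropies $h_j=H(\psi_{j+1}\mid\psi_1,\dots,\psi_j)$ are nonincreasing and lie in $[0,M]$. So $h_j-h_{j+M}\le M^{-8}$ for some $j\le M^{10}$. Put $\zeta=(\psi_1,\dots,\psi_j)$. The expected divergence of the conditional law of $(\psi_{j+1},\dots,\psi_{j+M})$ from $\nu_\zeta^{\otimes M}$ is at most $M^{-7}$. By Pinsker's inequality, the expected total variation distance is at most $M^{-3}$.

Extract $T$ from the first $d^2$ frames of the random system that defines $\mu$, take the quotient, and discard those frames. The result is an exchangeable system whose first $j+M$ frames have law negligibly close to that of $(\psi_i)_{i\le j+M}$. It remains exchangeable after conditioning on its first $j$ frames. Markov's inequality completes the proof.
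\end{IEEEproof}

\begin{lemma}\label{lem:container}
Let $\nu$ be an ensemble in dimension $D$, and let $\eps>0$. Suppose that $\alpha_e(\nu)\le\alpha$ for all $e$ in some set of types. Then there is a set $X$ of points, called a \emph{container}, with $\nu_e(X)=1-o(1)$ for these types and such that:
\begin{itemize}
\item[(C1)] $|X|\le N^{\alpha+\eps}$;
\item[(C2)] every proper subspace contains at most $N^{\alpha-1+\eps}$ points of $X$;
\item[(C3)] for each $a\in X$, at most $N^{\alpha-1+\eps}$ points $x\in X$ are collinear with $a$ and a third point of $X$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Start with the points of mass at least $N^{-\alpha-\eps/4}$ for one of the types. There are at most $N^{\alpha+\eps/3}$ of them. While some hyperplane violates (C2), delete its points. This happens at most $N^{1-2\eps/3}$ times. A hyperplane contains fewer than $D$ points of each type of a system, so the deleted mass is $o(1)$.

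Next delete the points $a$ that violate (C3). It suffices to show that at most $N^{1-\eps/3}$ of them lie on any arc. Suppose otherwise. For each such $a$, choose at least $N^{\alpha-1+\eps}/3$ disjoint pairs in $X\setminus\{a\}$ that are collinear with $a$, and color these pairs $a$. This gives a properly edge-colored multigraph on $X$. It has a subgraph of minimum degree $\Delta\ge N^{\eps/3}/3$.

Fix a vertex $x_0$ of this subgraph and a constant $j$. There are at least $(\Delta-j)^j$ walks of length $j$ from $x_0$ with distinct colors, and each is determined by its sequence of colors. If such a walk ends at $x$, then the span of $x_0$ and $x$ contains a combination of its colors with all coefficients nonzero. Any $2j$ colors are independent, so different sets of colors give different points of this span. Hence $(\Delta-j)^j/j!\le(q+1)|X|$, which fails for large $j$.
\end{IEEEproof}

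\subsection{Marks and Descendants}

\begin{definition}
A \emph{point mark} on an ensemble $\mu$ is a random pair $(R,Y)$, where $R$ is a subspace of a fixed dimension $s$ and $Y$ is a nonempty set of points of $R$. A uniform element of $Y$ must have law at most $C(\mu_1+\mu_2+\mu_3)$ for a constant $C$. A \emph{frame mark} is defined likewise, with $R$ a line, $Y$ a set of frames on $R$, and the law at most $C\mu$. A mark has \emph{weight} $w$ if always $|Y|\ge N^w$.
\end{definition}

Suppose $\mu$ carries finitely many marks, possibly none. A \emph{descendant} of $\mu$ is an ensemble of the same kind that is the law of $\Theta\phi$, where $\Theta$ is an independent random linear map that is injective on each mark's $R$ with probability $1-o(1)$. Conditioned on injectivity, $(\Theta R,\Theta Y)$ is a mark of the same weight on the descendant. A descendant of a descendant is a descendant.

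By (E1), the map $\Phi$ above is injective on any given subspace of bounded dimension with probability $1-o(1)$. So $\nu_\zeta$ is a descendant with probability $1-o(1)$. Moreover, suppose a set of points or frames is chosen as a function of $\zeta$ and has mass $1-o(1)$ under $\nu_\zeta$. Then, with probability $1-o(1)$, the map $\Phi$ carries all but a fraction $o(1)$ of $Y$ into that set.

\section{A Counting Bound and Sector-Disk Codes}\label{sec:count}

We now show that the restriction of $\Phi$ to a small random subspace cannot be described too cheaply.

\begin{definition}
Let $\dim Z=s$. A set $\cM$ of injective linear maps $Z\to\F^D$ is \emph{$(\gamma_1,\gamma_2,\kappa)$-bounded} if it satisfies (B1), (B2), and one of (B3), (B4):
\begin{itemize}
\item[(B1)] it meets at most $N^{\gamma_1}$ classes;
\item[(B2)] at most $N^{\gamma_2}$ of these have their image in any given subspace of dimension at most $D/2$;
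\item[(B3)] at most $N^{\kappa j}$ of these lie in any given linear space of maps of dimension $j+1$;
\item[(B4)] each class contains at most $N^\kappa$ members of $\cM$.
\end{itemize}
When several sets are considered together, they must use the same alternative.
\end{definition}

\begin{remark}\label{rem:B3}
Suppose $|X\cap U|\le N^{\kappa(\dim U-1)}$ for all subspaces $U\ne0$, and every map in $\cM$ carries $s+1$ fixed points in general position into $X$. Then (B3) holds. Indeed, specify the images of these points in turn. If the current linear space of maps sends the next point into a subspace of dimension $i+1$, then there are at most $N^{\kappa i}$ choices, and each lowers the dimension of the space of maps by $i$. The $s+1$ images determine the class.
\end{remark}

The following lemma is proved in Appendix~\ref{app:count}.

\begin{lemma}\label{lem:count}
Fix $s\ge2$ and $\eps>0$. Let $D\ll d_1$ be scales, $\ell=\lceil d_1/s\rceil$, and $n_1=\lceil(2+1/\eps)\ell\rceil$. Let $Z_1,\dots,Z_{n_1}$ be $s$-dimensional subspaces of a space $V_1$ of dimension $d_1$, any $\ell$ of which span a subspace of codimension $o(\ell)$. Let $\cM_i$ be $(\gamma_1,\gamma_2,\kappa)$-bounded sets of maps on $Z_i$, and let $P$ be a set of at most $N^\alpha$ points. Consider the linear maps $\Phi:V_1\to\F^D$ such that $\Phi|_{Z_i}\in\cM_i$ for all $i$ and $\ker\Phi$ is spanned by points of $P$. The number of their kernels is at most
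\[N^{\ell\,(\max\{\gamma_1,\ \gamma_2+\kappa,\ \alpha\}+O(\eps))}.\]
\end{lemma}

We apply it in the following \emph{contraction experiment}. Start from an ensemble with finitely many marks. Let $\alpha\in[1,m]$ be the supremum of $\alpha_e(\nu)$ over its descendants $\nu$ and the admissible types $e$. Given $\eps>0$, pass to a descendant $\mu$ with $\alpha_e(\mu)>\alpha-\eps$ for an admissible $e$. Then
\[P=\{x:N^{-\alpha-\eps}\le\mu_e(x)<N^{-\alpha+\eps}\}\]
has mass $\Omega(1)$. Choose a small subspace $V_0$ and scales $\dim V_0\ll D\ll d_1\ll d$. Let $T$, $\Phi$, and $\zeta$ be as in Lemma~\ref{lem:contract}. Since $\nu_\zeta$ is a descendant, it has a container of exponent $\alpha$ for the admissible types.

A \emph{test} consists of random data, independent of $(\Phi,\zeta)$, that specify a subspace $Z$ of a fixed dimension $s\ge2$, together with a set $\cM$ of maps on $Z$. The set $\cM$ is determined by the data, $\zeta$, and $\Phi|_{V_0}$. We require that $\Phi|_Z\in\cM$ with probability $1-o(1)$, and that $Z$ is \emph{free}, meaning that it meets any given small subspace trivially with probability $1-o(1)$.

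\begin{proposition}\label{prop:test}
If the set $\cM$ of a test is always $(\gamma_1,\gamma_2,\kappa)$-bounded, then
\[\max\{\gamma_1,\ \gamma_2+\kappa\}\ge s\alpha-O(\eps).\]
\end{proposition}
\begin{IEEEproof}
Take $2n_1$ independent copies of the test data. Let $T_0$ be the first $d-d_1$ points of $T$, and put $V_1=V/\langle T_0\rangle$. By freeness, with probability $1-o(1)$ only $o(\ell)$ of the subspaces $Z_i$ meet the span of the earlier ones. Then any $\ell$ of them span dimension $d_1-o(\ell)$ in $V$.

Fix $\ell$ of them and adjoin the points of $T_0$ one at a time. By (E1), the probability that $b=\lceil\ell/\sqrt{\log d}\,\rceil$ of these points fall in the current span, while it is still proper, is at most $d^{-b}=o(2^{-2n_1})$. So with probability $1-o(1)$, any $\ell$ of the $Z_i$ span a subspace of codimension $o(\ell)$ in $V_1$.

With probability $1-o(1)$, the points of $T$ are independent and at least $n_1$ of the tests have $\Phi|_{Z_i}\in\cM_i$. By Lemma~\ref{lem:arc}, also $\pi(\ker\Phi)\le2dN^{-\alpha+2\eps}$. Fix the test data and $T_0$ so that all these events hold with conditional probability at least $1/2$. Each kernel that then occurs has conditional probability at most $(2dN^{-\alpha+2\eps})^{d_1-D}$. So at least $N^{\ell s(\alpha-2\eps-o(1))}$ kernels occur.

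On the other hand, there are $N^{o(\ell)}$ choices for $\zeta$, for $\Phi|_{V_0}$, and for $n_1$ successful tests. For each choice, Lemma~\ref{lem:count} bounds the number of kernels, with $|P|\le N^{\alpha+\eps}$. Since $s\alpha\ge\alpha+1$, the claim follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:SD}]
Run the experiment on an SD ensemble, with no marks and $V_0=0$. Let $X^1$ be a container of $\nu_\zeta$ for type $1$, with exponent $\alpha$. Let $X$ be a container for all three types, with exponent $m$. Take $\phi\sim\mu$ and $Z=L(\phi)$, which is free by (E1). Let $\cM$ consist of the injective maps that carry the three points of $\phi$ into $X$ and carry $\phi^1$ into $X^1$.

We ignore terms $O(\eps)$. There are $N^\alpha$ choices for the image of $\phi^1$, and only $N^{\alpha-1}$ inside a proper subspace. By (C3) and (C2), each of the other two images then has $N^{m-1}$ choices. Together with Remark~\ref{rem:B3}, this gives
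\[\gamma_1=\alpha+2(m-1),\qquad\gamma_2=\alpha-1+2(m-1),\qquad\kappa=m-1 .\]
Apply Proposition~\ref{prop:test} and let $\eps\to0$. We get $2(m-1)\ge\alpha$ or $3(m-1)\ge\alpha+1$. Since $\alpha\ge1$, both contradict $m<3/2$.
\end{IEEEproof}

\section{Maximally Recoverable Codes}\label{sec:MR}

For MR codes all three types are admissible, so one container of exponent $\alpha$ serves them all. It remains to improve the count of maps. In this section $\theta_0<1$, and \emph{approximate group} means $N^{o(1)}$-approximate group.

\subsection{Maps That Nearly Preserve a Set}

\begin{lemma}\label{lem:cells}
Let $R$ have fixed dimension, let $Y$ be a nonempty set of points or frames in $R$, and let $K=N^{o(1)}$. There are few approximate groups $G_j\subseteq\PGL(R)$, and sets $Y_j\subseteq Y$ with $\|Y_j\|=\|G_j^cY_j\|=\|Y\|$ for every constant $c$, with the following property.

Let $Y'$ be a set of at most $K|Y|$ points or frames in a space $R'$. Then the isomorphisms $R\to R'$ that carry at least $3/4$ of $Y$ into $Y'$ split into few \emph{cells}. Each cell has an index $j$ such that $\psi^{-1}\psi'\in G_j^2$, up to a scalar, for all $\psi,\psi'$ in the cell.
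\end{lemma}
\begin{IEEEproof}
Identify $R'$ with $R$ and work in $\PGL(R)$. Write $x\gtrsim y$ for $x\ge N^{-o(1)}y$. We first find one set $Y_1$ and one group $G$ such that the elements carrying half of $Y_1$ into $Y'$ are covered by few left translates of $G$.

For $t>0$ let $\Lambda(t)=\{g:|gY\cap Y|\ge N^{-t}|Y|\}$, and let $\lambda=\inf_{t>0}\|\Lambda(t)\|$. Then $\|\Lambda(t)\|\le\lambda$ whenever $t=o(1)$. Equality holds for $\Lambda=\Lambda(t)$ if $t\to0$ slowly enough.

Suppose $|aY\cap Y'|\gtrsim|Y|$ for all $a$ in a set $A$. By Cauchy-Schwarz, a fraction $\gtrsim1$ of the pairs $a,a'\in A$ satisfy $a^{-1}a'\in\Lambda(o(1))$. Consequently,
\begin{equation}\label{eq:rich}
\|A\|\le\lambda .
\end{equation}
For $A=\Lambda$ and $Y'=Y$, the same count shows that Lemma~\ref{lem:BSG} applies. It gives an approximate group $G$ with $\|G\|=\lambda$ and $|\Lambda\cap xG|\gtrsim|G|$ for some $x$. Thus $\sum_{g\in G}|gY\cap x^{-1}Y|\gtrsim|G||Y|$, and Cauchy-Schwarz gives $\sum_{g\in G^2}|gY\cap Y|\gtrsim|G||Y|$.

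So there is a set $Y_1\subseteq Y$ with $|Y_1|\gtrsim|Y|$, each element of which is carried into $Y$ by $\gtrsim|G|$ elements of $G^2$. Each element of $G^cY_1$ is then carried into $Y$ by $\gtrsim|G|$ elements of $G^{c+2}$. Double counting gives $\|G^cY_1\|=\|Y\|$.

Suppose $a$ carries half of $Y_1$ into $Y'$. Then $\gtrsim|G|$ elements $g\in G^2$ satisfy $|gY\cap Y_1\cap a^{-1}Y'|\gtrsim|Y|$, and hence $|agY\cap Y'|\gtrsim|Y|$. By \eqref{eq:rich}, only few of the sets $aG^2$ can be pairwise disjoint. So all such $a$ lie in few left translates of $G^4$, and hence of $G$.

Finally, remove $Y_1$ and repeat on what is left, until half of $Y$ has been removed. This takes few steps. A map that carries $3/4$ of $Y$ into $Y'$ carries half of some $Y_j$ into $Y'$.
\end{IEEEproof}

The subfields of $\F$ enter through the next lemma. For $G\subseteq\PGL_2(\F)$, let $G_y$ be the set of elements of $G^2$ that fix the point $y$, and put $G_{y,y'}=G_y\cap G_{y'}$.

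\begin{lemma}\label{lem:pgl}
Let $G\subseteq\PGL_2(\F)$ be an approximate group.
\begin{itemize}
\item[(I)] If $\|G\|<3m$, then among any three distinct points there are two with $\|G_{y,y'}\|\le\theta_0$.
\item[(II)] Suppose two distinct points $y$ satisfy $\|G^cy\|<m$ for every constant $c$. Then there is a set $\cX$ of at most $q_0+2$ points such that every $y\notin\cX$ has $\|G_y\|\le\theta_0$, and has $\|G_{y,y'}\|=0$ for all but at most two points $y'\notin\cX$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Take $H$ and $\Gamma$ from Lemma~\ref{lem:EMPS}. The set $G^2$ is covered by few cosets of $\Gamma$, so it suffices to bound stabilizers in $\Gamma$. We go through Lemma~\ref{lem:dickson}. Groups of bounded order are trivial to handle. If $\Gamma$ has a cyclic subgroup of index at most two and order prime to $q$, then every point other than the two fixed points of that subgroup has a stabilizer of order at most two.

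Suppose $\Gamma$ fixes a point, which we call $\infty$, and put $\cX=\{\infty\}$. Then $\Gamma$ consists of maps $x\mapsto ax+u$, and two finite points have trivial stabilizer. Let $C$ be the group of multipliers $a$, and let $U$ be the group of translations in $\Gamma$. We may assume $U\ne0$, since otherwise $\Gamma$ is cyclic of order prime to $q$. A finite point has a stabilizer of order at most $|C|$. If $C\ne1$, then $U$ is a vector space over the field $\F'$ generated by $C$, and $[\Gamma,U]=U$. Since $\Gamma/H$ is nilpotent, $U\subseteq H$. So every finite point has an $H$-orbit of size at least $|\F'|$. Under the hypothesis of (II) this forces $\F'\ne\F$, and hence $|C|\le q_0$.

Finally, suppose $\Gamma$ is conjugate to $\PSL_2(\F')$ or $\PGL_2(\F')$, with $|\F'|\ge4$. Then $H$ contains the perfect subgroup $\PSL_2(\F')$, whose orbits all have more than $|\F'|$ points. Either hypothesis gives $\F'\ne\F$. The stabilizer of two points has order at most $|\F'|+1$. Let $\cX$ correspond to the projective line over $\F'$. The stabilizer of a point $y\notin\cX$ has order at most $|\F'|+1$, and its nontrivial elements fix only $y$ and its conjugate over $\F'$.
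\end{IEEEproof}

We deduce two bounds on the number of maps, one for frame marks and one for point marks.

\begin{lemma}\label{lem:line}
Let $Y$ be a nonempty set of frames on a line $L$, with $\|Y\|\le3(m-1)$, and let $\phi$ be a frame on $L$. Let $\Omega$ be a set of frames with at most $N^{o(1)}|Y|$ members on each line. Consider the injective maps on $L$ that carry $3/4$ of $Y$ into $\Omega$. They split into three sets, one for each pair of points of $\phi$. In each set, at most $N^{\theta_0+o(1)}$ classes have given values on that pair.
\end{lemma}
\begin{IEEEproof}
Apply Lemma~\ref{lem:cells}. Since $\PGL(L)$ acts freely on frames, $\|G_j\|\le\|Y\|<3m$. Assign to each $j$ the pair given by Lemma~\ref{lem:pgl}(I). The values of a map on the pair determine its image, and there are few cells with that image. Two maps in one cell that agree on the pair differ by an element of the stabilizer of the pair in $G_j^2$.
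\end{IEEEproof}

\begin{lemma}\label{lem:space}
Fix $s\ge2$ and $\theta>\theta_0$ with $(s-1)\theta\le m-1$. Let $\dim R=s$, and let $Y$ be a set of points of $R$ with $\|Y\|=(s-1)\theta$ and $\|Y\cap H\|\le(s-2)\theta$ for all hyperplanes $H$ of $R$. Let $X$ be a set of points of $\F^D$ with $\|X\cap U\|\le(\dim U-1)\theta$ whenever $1\le\dim U\le s$. Let $R_0\subset R$ have codimension $\beta\ge1$, and let $b_1,\dots,b_\beta$ be independent uniform points of $Y$, with span $Z$.

With probability $1-o(1)$, we have $R=R_0\oplus Z$ and the following holds for every linear map $f:R_0\to\F^D$. Let $\Psi$ be the set of injective extensions $\psi:R\to\F^D$ of $f$ that carry every $b_i$, and $3/4$ of $Y$, into $X$.
\begin{itemize}
\item[(I)] Given the points $\psi b_1,\dots,\psi b_\beta$, there are few possibilities for the class of $\psi|_Z$. If $R_0\ne0$, there are at most $N^{\theta_0+o(1)}$ possibilities for $\psi$.
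\item[(II)] Let $\beta\ge2$, and let $E$ be any subspace. The maps $\psi\in\Psi$ with image in $E$ give at most $|X\cap E|^\beta N^{\theta_0-\theta+o(1)}$ tuples $(\psi b_1,\dots,\psi b_\beta)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Apply Lemma~\ref{lem:cells} to $Y$. Let $W\subset R$ have codimension two. The elements of $G_j^2$ that preserve $W$ induce an approximate group $\overline G$ on the line $R/W$. Each point of $R/W$ is the image of at most a fraction $N^{-\theta+o(1)}$ of $Y$. So $Y_j$ has at least two distinct images. Each of them satisfies $\|\overline G^{\,c}y\|\le\|G_j^{2c}Y_j\|<m$, and Lemma~\ref{lem:pgl}(II) applies to $\overline G$.

Since $\theta>\theta_0$, a uniform point of $Y$ maps into $\cX$, or to one of two prescribed points, with probability $N^{-\Omega(1)}$. As there are few $j$, the following hold for all $j$ with probability $1-o(1)$. The points $b_i$ form a basis modulo $R_0$. Modulo $W=R_0+\langle b_i:i\ne a,a'\rangle$, where $a\ne a'$, the stabilizer in $\overline G$ of $b_a$ has at most $N^{\theta_0+o(1)}$ elements, and that of the pair $b_a,b_{a'}$ has few. If $R_0\ne0$, fix a hyperplane $R_0'$ of $R_0$. Modulo $W_0=R_0'+\langle b_2,\dots,b_\beta\rangle$, the stabilizer of $b_1$ has at most $N^{\theta_0+o(1)}$ elements.

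For (I), the points $\psi b_i$ determine the image of $\psi$, and there are few cells with that image. Let $\psi,\psi'$ lie in one cell and agree on these points. Then $\psi^{-1}\psi'$ is the identity on $R_0$ and acts on each $b_i$ by a scalar $\lambda_i$. Its action on $R/W$ determines $\lambda_a/\lambda_{a'}$, so these ratios take few values. If $R_0\ne0$, its action on $R/W_0$ determines $\lambda_1$.

For (II), we first count the pairs consisting of $\psi R$ and $(\psi b_1,\dots,\psi b_{\beta-1})$. The space $\psi R$ contains at least $|Y|/2$ points of $X$ outside $\psi(R_0+\langle b_1,\dots,b_{\beta-1}\rangle)$. Any one of them, together with $\psi b_1,\dots,\psi b_{\beta-1}$, determines $\psi R$. So there are at most $2|X\cap E|^\beta/|Y|$ pairs.

Fix a pair and a cell, and let $W=R_0+\langle b_1,\dots,b_{\beta-2}\rangle$. The maps $\psi^{-1}\psi'$ preserve $W$ and fix $b_{\beta-1}$, so they induce at most $N^{\theta_0+o(1)}$ classes of maps on $R/W$. Hence $\psi b_\beta$ lies in one of $N^{\theta_0+o(1)}$ hyperplanes of $\psi R$. Each of these contains at most $N^{(s-2)\theta+o(1)}$ points of $X$. Multiplying the three counts proves (II).
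\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:MR}}

Put $\eta=(1-\theta_0)/4$. By (C2) with $\alpha=m$, point marks have weight at most $m-1$ and frame marks have weight at most $3(m-1)$.

\textbf{Step 1: extremal marks.} Let $w$ be the supremum of the weights of frame marks on all MR ensembles. Choose $\eps_0>0$ so that Lemma~\ref{lem:line} holds with error $\eta$ in its conclusion when its hypotheses hold with error $2\eps_0$. Fix a frame mark $(L,Y_L)$ of weight at least $w-\eps_0$. By (E2), we may take its ensemble to be the law of a uniform element of $Y_L$. From now on we consider only descendants of this marked ensemble.

Let $\sigma_s$ be the supremum of the weights of $s$-dimensional point marks on these descendants. Since $\sigma_s\le m-1$, we may define
\[\theta=\max\Big\{1,\ \max_{s\ge2}\frac{\sigma_s}{s-1}\Big\}.\]

\textbf{Step 2: better containers.} Let $\nu$ be a descendant, with container $X$, and let $0<\eps<\eps_0$. We claim that, after deleting mass $o(1)$,
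\begin{equation}\label{eq:flat}
|X\cap U|\le N^{(\dim U-1)(\theta+\eps)}\quad\text{for all subspaces }U\ne0 .
\end{equation}
By (C1), only bounded values of $\dim U$ matter. Split $X$ into $O(\log N)$ parts, such that within a part the masses under $\nu_1+\nu_2+\nu_3$ differ by a factor at most two. In each part, repeatedly delete a set of more than $N^{(j-1)(\theta+\eps/2)}$ points that lies in a $j$-dimensional subspace. Suppose the deleted mass is $\Omega(1)$ for some $j$. Choosing a deleted set with probability proportional to its mass then gives a point mark of weight greater than $\sigma_j$, which is impossible. This proves \eqref{eq:flat}.

The same argument applies to the frames with points in $X$, after discarding those of mass less than $|X|^{-4}$. It gives a set $\Omega$ of such frames with $\nu(\Omega)=1-o(1)$ and at most $N^{w+\eps}$ members on each line. In each experiment below, $X$ and $\Omega$ are these sets for $\nu_\zeta$. We suppress terms that vanish as $\eps\to0$.

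\textbf{Step 3: we have $\theta>1$.} The \emph{line test} draws $(L,Y_L)$ and a uniform frame $\phi\in Y_L$. It takes $Z=L$, which is free by (E1). The set $\cM$ consists of the injective maps that carry $\phi$, and $3/4$ of $Y_L$, into $\Omega$. By (C1)--(C3), a pair of points of $\phi$ has $N^{2\alpha-1}$ possible images, and $N^{2\alpha-2}$ inside a proper subspace. So Lemma~\ref{lem:line} gives (B1) and (B2) with
\begin{equation}\label{eq:line}
\gamma_1=2\alpha-1+\theta_0+\eta=2\alpha-3\eta,\qquad\gamma_2=\gamma_1-1 .
\end{equation}
By \eqref{eq:flat} and Remark~\ref{rem:B3}, (B3) holds with $\kappa=\theta$. Proposition~\ref{prop:test} now gives $\theta\ge1+3\eta$.

\textbf{Step 4: a dense point mark.} Fix $s\ge2$ with $\sigma_s=(s-1)\theta$. Given $\eps>0$, take a descendant with an $s$-dimensional point mark $(R,Y)$ of weight at least $(s-1)\theta-\eps$. Repeatedly delete from $Y$ a set of more than $N^{(s-2)\theta+\eps}$ points that lies in a hyperplane of $R$. On average a fraction $o(1)$ is deleted, since otherwise the deleted sets form a mark of weight greater than $\sigma_{s-1}$. For $s=2$ nothing is deleted. After conditioning on at least half of $Y$ surviving, we may assume that no hyperplane contains more points than this.

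Run the contraction experiment with both marks. In the descendant $\mu$, choose a small subspace $V_0$ and an event of probability $\Omega(1)$ on which $R_0=R\cap V_0$ has constant dimension, with this dimension as large as possible. Condition the point mark on that event. By (E1), $\beta=\dim(R/R_0)$ is at least $1$.

By maximality, any given small subspace containing $V_0$ meets $R$ exactly in $R_0$ with probability $1-o(1)$. Let $b_0,b_1,\dots,b_\beta$ be independent uniform points of $Y$. Then $Z=\langle b_1,\dots,b_\beta\rangle$ is a complement of $R_0$ with probability $1-o(1)$, and so $Z$ is free.

The map $f=\Phi|_{R_0}$ is determined by $R$ and $\Phi|_{V_0}$. Define $\Psi$ as in Lemma~\ref{lem:space}, and set $\Psi=\varnothing$ if the points $b_i$ are exceptional. Then $\Phi|_R\in\Psi$ with probability $1-o(1)$. We distinguish three cases.

\emph{Case 1: $R_0=0$.} Here $Z=R$. Let $\cM$ consist of the maps in $\Psi$ that also carry $b_0$ into $X$. We take $\cM$ empty in the event, of probability $o(1)$, that $b_0,\dots,b_s$ are not in general position. Lemma~\ref{lem:space}, (C1), (C2), and Remark~\ref{rem:B3} give
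\[\gamma_1=s\alpha-(\theta-\theta_0),\qquad\gamma_2=\gamma_1-s,\qquad\kappa=\theta .\]
So $\gamma_1<s\alpha-4\eta$ and $\gamma_2+\kappa=s\alpha-s+\theta_0<s\alpha-1$.

\emph{Case 2: $R_0\ne0$ and $\beta\ge2$.} Let $\cM$ consist of the restrictions to $Z$ of the maps in $\Psi$. A subspace of dimension at most $D/2$ remains proper after adding $f(R_0)$. So Lemma~\ref{lem:space} gives (B1), (B2), and (B4) with
\[\gamma_1=\beta\alpha-(\theta-\theta_0),\qquad\gamma_2=\gamma_1-\beta,\qquad\kappa=\theta_0 .\]
Both $\gamma_1$ and $\gamma_2+\kappa$ are less than $\beta\alpha-4\eta$.

\emph{Case 3: $R_0\ne0$ and $\beta=1$.} The ensemble $\mu$ is within $o(1)$ of the law of a uniform frame of $Y_L$. Hence, outside an event of probability $o(1)$, the law of $b_1$ is at most a constant times the law of a uniform point of such a frame. Draw $(L,Y_L,\phi)$ conditionally on that point being $b_1$. The resulting law is again at most a constant times that of the line test, so $L$ is free and $\Phi|_L$ lies in the set of the line test with probability $1-o(1)$.

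Let $\cM$ consist of the maps in that set whose restriction to $b_1$ extends to a member of $\Psi$. Then \eqref{eq:line} still holds. The class of a map in $\cM$ determines the image of the point $b_1$. By Lemma~\ref{lem:space}(I), the map itself then has at most $N^{\theta_0}$ possibilities. So (B4) holds with $\kappa=\theta_0$, and both $\gamma_1$ and $\gamma_2+\kappa$ are at most $2\alpha-3\eta$.

In each case Proposition~\ref{prop:test} is violated once $\eps$ is small enough. This completes the proof. \hfill\IEEEQED

\section{Conclusion}\label{sec:conc}

We proved that an MR code with polylogarithmically many global parities can be only slightly longer than the largest proper subfield of its alphabet. So the use of field extensions in the known constructions cannot be avoided, and over prime fields the field size must be super-polynomial. For locality two this determines the exponent of the maximal length over every field. We also showed that SD codes in this regime do not exist over fields of linear size.

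Several questions remain. For $r\ge3$, we do not know whether the large subfield must have index at least $r$, as it does in \cite{MK}. We do not know whether Theorem~\ref{thm:MR} extends to SD codes, and we do not claim that the exponent $2/3$ in Theorem~\ref{thm:SD} is tight. The proof gives no explicit value for $A$. Finally, the method needs super-polynomially many minors, so it says nothing about constant $h$.

\appendices

\section{Proof of Lemma~\ref{lem:arc}}\label{app:arc}

Let $B=(b_1,\dots,b_{d-1})$ be the samples. Given the first $d-2$ of them, $H$ is one of $q+1$ hyperplanes. So $\pi(H)\ge1/(qd)$ with probability $1-o(1)$. Let $x$ be one more independent sample. Define $F(B,x)=1/\pi(H)$ if $B$ is independent, $\pi(H)\ge1/(qd)$, and $x\in H$. Otherwise let $F(B,x)=0$. Then
\[F\le qd,\qquad\E_xF\le1,\qquad\E F=1-o(1).\]

The \emph{support} of $x\in H$ is the set of $j$ for which $b_j$ appears in the expansion of $x$. Put $u=\lceil\log^2N\rceil$. Write $F=F_0+F_1+F_2$ according to whether the support has size $1$, size between $2$ and $u$, or size greater than $u$. If $j$ is in the support, then exchanging $x$ and $b_j$ preserves $H$ and the support, and hence preserves each $F_i$.

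We show that $\E F_1$ and $\E F_2$ are $o(1)$. This suffices, since then $\E[\pi(B)/\pi(H)]\ge\E F_0=1-o(1)$, and so $\pi(H)\le2\pi(B)$ with probability $1-o(1)$.

\emph{Large supports.} Suppose $\E F_2\ge c$ for a constant $c>0$. Draw $4d$ independent samples for each position $j$, and let $\overline F$ be the average of $F_2(B,x)$ over all choices of one sample per position. For a set $I$ of positions, let $B_I$ be the corresponding samples. If $|I|\le u$, the support contains some $j\notin I$. Exchanging $x$ and $b_j$, and summing over $j$, gives $\E[F_2\mid B_I,x]\le d$. For every $I$ this conditional expectation is at most $qd$. Grouping pairs of choices by the set $I$ on which they agree, we obtain
\[\E\overline F^2\le\sum_I(4d)^{-|I|}\,\E\big[\E[F_2\mid B_I,x]^2\big]\le2d+qd\,4^{-u}\le3d .\]
Hence $\overline F>0$ with probability at least $c^2/(3d)$, which is not negligible. But $\overline F>0$ means that the samples do not form an arc, a contradiction.

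\emph{Small supports.} Suppose $\E F_1\ge c$. Write $B=(y,S)$ with $y=b_1$, and let $Q_S(y,x)$ be $F_1(B,x)$ times the indicator that $1$ is in the support. This kernel is symmetric in $y$ and $x$, is at most $qd$, has $\E_xQ_S\le1$, and has mean at least $c/d$. Repeatedly discard points of small degree. This leaves a nonempty set $P_0$ such that
\[\E_{S,x}\big[Q_S(y,x)\mathbf 1_{x\in P_0}\big]\ge c/(2d)\qquad\text{for all }y\in P_0 .\]
Draw independent copies $S_{i,a}$ of $S$, for $i\le u$ and $a\le d^5$. By Hoeffding's inequality and a union bound over at most $q^d$ points, with probability $1-o(1)$ we have
\[\sum_a\E_x\big[Q_{S_{i,a}}(y,x)\mathbf 1_{x\in P_0}\big]\ge2\qquad\text{for all }i\le u\text{ and }y\in P_0 .\]
Fix an outcome for which this holds and all the samples form an arc. For $\mathbf a=(a_1,\dots,a_u)$, let $Q_{\mathbf a}$ be the composition, with respect to $\pi$, of the kernels $Q_{S_{1,a_1}},\dots,Q_{S_{u,a_u}}$. Then $Q_{\mathbf a}\le qd$, and $\sum_{\mathbf a}\E_xQ_{\mathbf a}(y,x)\ge2^u$ for $y\in P_0$.

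If $Q_{\mathbf a}(y,x)>0$, then the span of $y$ and $x$ contains a vector that is the sum, over $i\le u$, of nonzero combinations of at most $u$ points of $S_{i,a_i}$. Since $2u^2\le d$, these vectors are nonzero, and they are not proportional for different $\mathbf a$. So for each pair $(y,x)$, at most $q+1$ of the values $Q_{\mathbf a}(y,x)$ are positive. Thus $2^u\le(q+1)qd$, a contradiction. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}

We give a description of $\Phi$ that determines its kernel. The \emph{cost} of a choice is the logarithm, to base $N$, of the number of options. Listing $O(\ell)$ indices and flags costs $o(\ell)$ and will be ignored. Let $b=o(\ell)$ bound the codimension in the hypothesis.

A linear map $\Psi:V_1\to\F^D$ is \emph{parallel at $i$} if $\Psi|_{Z_i}=\lambda_i\Phi|_{Z_i}$ for a scalar $\lambda_i$, possibly zero. This linear condition depends only on the class of $\Phi|_{Z_i}$. For a set $I$ of indices, let $\Lambda(I)\subseteq\F^I$ be the space of vectors $(\lambda_i)$ arising from maps that are parallel on $I$. Any $\ell$ indices in $I$, together with at most $b$ more, span $\sum_{i\in I}Z_i$. So the vectors of $\Lambda(I)$ that vanish at $\ell$ given indices form a space of dimension at most $b$.

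\textbf{Step 1: an auxiliary map.} Under (B4), let $I$ be the set of all indices, $J=\varnothing$, and $\Psi=\Phi$. Under (B3), we find disjoint sets $I,J$ with $|I|\ge2\ell$ and $|J|<\ell$, and a map $\Psi$, such that $\Psi$ vanishes on $Z_i$ for $i\in J$, is parallel and nonzero at every $i\in I$, and
\begin{equation}\label{eq:dim}
\dim\Lambda(I)\le|J|+2\eps\ell .
\end{equation}
Start from the same choice as under (B4). If \eqref{eq:dim} fails, take the subspace of $\Lambda(I)$ that vanishes at $|J|+\lceil\eps\ell\rceil$ chosen indices. Its dimension exceeds $b$, so its common zero set $J'$ has fewer than $\ell$ elements. Since $q>n_1$, one of its vectors has zero set exactly $J'$. Replace $(I,J)$ by $(I\setminus J',J')$, and replace $\Psi$ by a map that gives this vector. The size of $J$ grows by at least $\eps\ell$ each time. So there are at most $1/\eps$ rounds, and each removes fewer than $\ell$ indices from $I$.

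\textbf{Step 2: spanning blocks.} Put $\ell'=\ell-|J|$. Choose at random distinct indices $i_1,\dots,i_{\ell'}\in I$, and a disjoint set $B\subseteq I$ of size $\lceil\eps\ell\rceil$. Specify the classes of $\Phi|_{Z_i}$ for $i\in B$, at cost $O(\eps\ell)$.

Let $\cK_j$ be the space of maps that vanish on the blocks indexed by $J$ and by $i_{j+1},\dots,i_{\ell'}$, and that are parallel on $B$ and at $i_1,\dots,i_{j-1}$. It is known once the classes at $i_1,\dots,i_{j-1}$ are known. Without the conditions on $B$, this space would have dimension at most $\ell+(b+s)D$.

Let $\Delta_j$ be the codimension in $\cK_j$ of the maps that are also parallel at $i_j$. For subspaces of a space $W$, the drops in dimension caused by imposing each one last sum to at most $\dim W$. The indices in $B\cup\{i_j\}$ are exchangeable, so
\[\E\Delta_j\le\frac{\ell+(b+s)D}{|B|+1}=o(D).\]
The images of $Z_{i_j}$ under $\cK_j$ span a subspace $E_j$ of dimension at most $s(\Delta_j+1)$. Hence we can fix the indices so that $\dim E_j\le D/2$ for all but $o(\ell)$ values of $j$.

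Call $j$ a \emph{pivot} if $\Phi|_{Z_{i_j}}$ is the restriction of a map in $\cK_j$, and let $p$ be the number of pivots. Specify the classes at $i_1,\dots,i_{\ell'}$ in order. At a pivot the image lies in the known space $E_j$, so (B2) applies with $o(\ell)$ exceptions. The total cost is at most
\[p\gamma_2+(\ell'-p)\gamma_1+o(\ell).\]
At a further cost of $o(\ell)$, specify the classes at up to $b$ more indices of $I$, so that the blocks used so far, together with those in $J$, span $U=\sum_{i\in I\cup J}Z_i$.

\textbf{Step 3: the remaining blocks.} Let $\cF$ be the space of restrictions to $U$ of the maps that vanish on the blocks of $J$ and are parallel at all indices specified so far. It contains $\Psi|_U$, and its members are determined by their scalars $\lambda_i$ at these indices. Filter $\cF$ by the last $j$ with $\lambda_{i_j}\ne0$. The dimension can increase only at a pivot, and then by one. So $\dim\cF\le p+b$.

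Under (B4), a member of $\cF$ is determined by at most $p+b$ of its scalars. So specifying $\Phi$ exactly on that many blocks of known class determines $\Phi|_U$, at cost at most $\kappa(p+b)$.

Under (B3), go through the other indices $i\in I$. Suppose the restriction of the current space $\cF$ to $Z_i$ has dimension $j+1$. It contains $\Psi|_{Z_i}\ne0$, and hence $\Phi|_{Z_i}$. So the class of $\Phi|_{Z_i}$ costs at most $\kappa j$, and requiring parallelism at $i$ lowers $\dim\cF$ by $j$. The total cost is again at most $\kappa(p+b)$. By \eqref{eq:dim}, under either alternative $\Phi|_U$ now lies in a known linear space of dimension at most $|J|+2\eps\ell$. Under (B3) we use here the restrictions to $\sum_{i\in I}Z_i$, and from now on $U$ denotes that subspace. In both cases $U$ has codimension at most $b$.

\textbf{Step 4: the kernel.} Specify at most $b$ points of $P\cap\ker\Phi$ that span $U+\ker\Phi$ together with $U$. This subspace has codimension at most $D$. So $\Phi$ lies in a known linear space of maps of dimension at most $|J|+2\eps\ell+D^2$. While some point of $P\cap\ker\Phi$ is not annihilated by the whole space, specify it and impose that it is annihilated. Each such step costs $\alpha$ and lowers the dimension. At the end, $\ker\Phi$ is the common kernel of the maps in the space.

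The total cost is at most
\[p(\gamma_2+\kappa)+(\ell'-p)\gamma_1+|J|\alpha+O(\eps\ell).\]
Since $\ell'+|J|=\ell$, the lemma follows. \hfill\IEEEQED

\end{document}
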